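\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Hamilton decompositions of regular bipartite digraphs]{The degree threshold for Hamilton decompositions of regular bipartite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Granet proved Jackson's conjecture that regular bipartite tournaments have Hamilton decompositions, provided that they are sufficiently large. We show that about half of the edges are enough: for large $n$, every $d$-regular bipartite oriented graph with vertex classes of size $n$ and $d\geq (n+2)/4$ has a Hamilton decomposition. This bound is exact. In particular, the natural condition $d>n/4$ does not suffice. We also find the exact threshold for bipartite digraphs, and we show that every dense regular bipartite digraph without a sparse cut has a Hamilton decomposition.
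\end{abstract}

\maketitle

\section{Introduction}

A \emph{Hamilton decomposition} of a graph or digraph is a partition of its edge set into Hamilton cycles. Only regular (di)graphs can have one, and it is natural to ask how large the degree must be to force one. For large undirected graphs, the exact answer is due to Csaba, K\"uhn, Lo, Osthus, and Treglown~\cite{CKLOT}. For oriented graphs on $n$ vertices, K\"uhn and Osthus~\cite{KO} showed that degree $(3/8+o(1))n$ suffices, which settled Kelly's conjecture for large tournaments. Lo, Patel, and Y\i ld\i z~\cite{LPY} proved that the exact threshold for a single Hamilton cycle in a large regular oriented graph is $(n-1)/4$. Here we determine the thresholds for Hamilton decompositions in the bipartite setting.

\subsection{Bipartite oriented graphs}

A regular bipartite oriented graph with vertex classes of size $n$ has degree at most $n/2$. When equality holds, it is called a \emph{regular bipartite tournament}. Jackson~\cite{Jackson} posed the following problem in 1981.

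\begin{conjecture}[Jackson]\label{conj}
Every regular bipartite tournament has a Hamilton decomposition.
\end{conjecture}

Granet~\cite{Granet} confirmed Conjecture~\ref{conj} for large $n$. She also showed that its tripartite analogue is false; an approximate version of that analogue was later proved by Di~Braccio, Lada, Patel, Pehova, and Skokan~\cite{DLPPS}. For smaller degrees, Liebenau and Pehova~\cite{LP} showed that if $c>1/4$, then a $cn$-regular bipartite oriented graph contains $(1-o(1))cn$ edge-disjoint cycles, each missing $O(n/\log^2n)$ vertices. Our main result gives a full Hamilton decomposition in the whole range in which one can be guaranteed.

\begin{thm}\label{thm:oriented}
There exists $n_0$ such that the following holds. If $D$ is a $d$-regular bipartite oriented graph with vertex classes of size $n\geq n_0$ and $d\geq (n+2)/4$, then $D$ has a Hamilton decomposition.
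\end{thm}

Granet's theorem is the case $d=n/2$, and our proof does not rely on it. As in~\cite{Granet}, we need $n$ to be large, so Conjecture~\ref{conj} remains open for small $n$.

If $d\leq n/4$, then $D$ may be disconnected. One might therefore expect $d>n/4$ to be the right condition. This fails in the only case not covered by Theorem~\ref{thm:oriented}, so the theorem is best possible for every large $n$.

\begin{prop}\label{prop:example}
For every $d\geq 2$, there is a $d$-regular bipartite oriented graph with vertex classes of size $4d-1$ in which some edge lies in no Hamilton cycle.
\end{prop}

\subsection{Bipartite digraphs}

Now allow edges in both directions between two vertices. For degree $(1/2+\eps)n$, Liebenau and Pehova~\cite{LP} found an approximate Hamilton decomposition, and Granet~\cite[Corollary~1.7]{Granet} found a full one. We remove the error term. The resulting bound is again exact, because $D$ may be disconnected when $d\leq n/2$.

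\begin{thm}\label{thm:digraph}
There exists $n_0$ such that the following holds. If $D$ is a $d$-regular bipartite digraph with vertex classes of size $n\geq n_0$ and $d>n/2$, then $D$ has a Hamilton decomposition.
\end{thm}

At any linear degree, it is enough to exclude sparse cuts.

\begin{thm}\label{thm:cut}
For all $\alpha,\zeta>0$, there exists $n_0$ such that the following holds. Let $D$ be a $d$-regular bipartite digraph with vertex classes of size $n\geq n_0$, where $d\geq\alpha n$. Suppose that at least $\zeta n^2$ edges leave each set $S\subseteq V(D)$ with $d\leq |S|\leq 2n-d$. Then $D$ has a Hamilton decomposition.
\end{thm}

The proof in~\cite{Granet} treats two families separately: bipartite robust outexpanders, and tournaments which are close to a blow-up of the directed $4$-cycle. Both families satisfy the hypothesis of Theorem~\ref{thm:cut}. The word ``bipartite'' cannot be deleted from this theorem, by the tripartite counterexample in~\cite{Granet}.

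\subsection{Organisation}

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:notation} fixes notation. The extremal examples are in Section~\ref{sec:examples}, and Section~\ref{sec:prelim} contains our tools. In Section~\ref{sec:frames}, we describe the structure of a dense regular bipartite digraph. Section~\ref{sec:complete} reduces the problem to finding certain small linear forests. These are constructed in Section~\ref{sec:exceptional}, where we prove Theorem~\ref{thm:cut}. Theorems~\ref{thm:oriented} and~\ref{thm:digraph} are proved in Section~\ref{sec:two}.

\section{Proof overview}\label{sec:overview}

After deleting a small set $W$ of vertices, almost all edges of $D$ lie in a bounded number of bipartite expanders, each directed from a set $X_a$ to a set $Y_a$. This type of structure comes from K\"uhn, Lo, Osthus, and Staden~\cite{KLOS} and was adapted to digraphs in~\cite{LPY}. We call the other edges \emph{exceptional}. Following the strategy of~\cite{Granet}, we first choose a small linear forest of exceptional edges for each future Hamilton cycle, and then extend these forests.

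\subsection{Extending the forests}

We refine the expanders into many small pairs $(X_P,Y_P)$. For each pair, we build a few spanning linear forests which all join $Y_P$ to $X_P$ according to the same bijection. Most of the other Hamilton cycles are obtained by splitting most of $D$ into almost spanning linear forests and closing them through random reservoirs, in the spirit of~\cite{FLS,GGKLO,DLPPS}. A few further cycles use up all remaining edges outside the pairs. What is left in each pair is then a regular expander. After contracting the bijection, as in~\cite{Granet}, we decompose it using the theorem of K\"uhn and Osthus~\cite{KO} as a black box.

\subsection{Choosing the forests}

It is easy to split the exceptional edges from one vertex class to the other into matchings with the right edge counts. The difficulty is that two such matchings, in opposite directions, may together contain a short cycle. Edges from a vertex of $W$ into a set where it has many neighbours cause no trouble, since they can be treated as \emph{placeholders}, an idea from~\cite{Granet}.

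For the other edges, we use rounding in the style of Beck and Fiala~\cite{BF}. We halve the exceptional edges so that, at all but boundedly many vertices, the troublesome inedges go to one half and the troublesome outedges to the other. Within a half, almost any two matchings can then be combined.

Near the threshold, $D$ may consist of two almost disconnected blocks, and each forest must join them. We arrange this by counting the edges between the blocks and spreading them over the forests by exchanges along alternating paths.

\section{Notation}\label{sec:notation}

Digraphs have no loops and at most one edge in each direction between two vertices. The edge $uv$ has \emph{tail} $u$ and \emph{head} $v$. Paths and cycles in digraphs are directed. A \emph{linear forest} $F$ is a union of vertex-disjoint paths. We identify $F$ with its edge set and write $V(F)$ for the set of vertices on its edges. When $F$ is regarded as spanning a larger set, the other vertices count as paths of length zero.

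For a bipartite graph $G$, let $\sigma_1(G)\geq\sigma_2(G)\geq\dots$ be the singular values of its biadjacency matrix. We write $x=y\pm z$ if $|x-y|\leq z$. A statement holds for $x\ll y$ if it holds whenever $x$ is sufficiently small in terms of $y$.

From Section~\ref{sec:frames} on, $D$ is a $d$-regular bipartite digraph with vertex classes $A$ and $B$ of size $n$, where $d\geq\alpha n$. Constants hidden by $O(\cdot)$ depend only on $\alpha$. The notation $o(\cdot)$ refers to $n\to\infty$ with all constants fixed.

\section{Extremal examples: proof of Proposition~\ref{prop:example}}\label{sec:examples}

Circulants give $d$-regular bipartite oriented graphs with classes of any size at least $2d$, and $d$-regular bipartite digraphs with classes of any size at least $d$. Disjoint unions of two of these are the disconnected examples mentioned in the introduction.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
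Take disjoint sets $U_1,U_2,V_1,V_2$ of size $d$ and $U_3,U_4,V_3,V_4$ of size $d-1$, and two further vertices $w$ and $z$. One vertex class is $U_1\cup U_3\cup V_1\cup V_3\cup\{w\}$, and the other consists of the remaining vertices. Fix $u_i\in U_i$ and $v_i\in V_i$ for $i\leq 3$.

Start with all edges from $U_i$ to $U_{i+1}$ and from $V_i$ to $V_{i+1}$, with indices modulo $4$. Reverse the edge $u_1u_2$, and reverse a perfect matching from $V_1\sm\{v_1\}$ to $V_2\sm\{v_2\}$. Then add
\begin{itemize}
\item perfect matchings from $U_3$ to $V_4$ and from $V_1\sm\{v_1\}$ to $U_4$, and the edge $v_3u_2$;
\item all edges from $w$ to $\{z\}\cup (V_2\sm\{v_2\})$, and from $\{v_2\}\cup (U_2\sm\{u_2\})$ to $w$;
\item all edges from $\{u_1\}\cup (V_3\sm\{v_3\})$ to $z$, and from $z$ to $\{v_1\}\cup(U_1\sm\{u_1\})$.
\end{itemize}
After the reversals, each vertex other than $w$ and $z$ lacked exactly one inedge or one outedge, and this edge has now been added. Hence we obtain a $d$-regular bipartite oriented graph.

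Suppose that a Hamilton cycle contains $wz$. Then the successors of the vertices of $U_1$ all lie in $U_2$, so they fill $U_2$. It follows in turn that the successors of $V_3$ fill $V_4$, those of $U_3$ fill $U_4$, and those of $V_1$ fill $V_2$. So the cycle has no edge between $\bigcup_i U_i$ and $\bigcup_i V_i$. But deleting $w$ and $z$ from it leaves a path through both of these sets, a contradiction.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Known results}

A digraph on $m$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for each vertex set $S$ with $\tau m\leq|S|\leq(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$ inneighbours in $S$.

\begin{thm}[\cite{KOT,KO}]\label{thm:KO}
For every $p>0$, there exists $\tau>0$ such that the following holds for all $\nu>0$ and all sufficiently large $m$. Every robust $(\nu,\tau)$-outexpander on $m$ vertices with all in- and outdegrees at least $pm$ has a Hamilton cycle. If it is also regular, then it has a Hamilton decomposition.
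\end{thm}

\begin{thm}[{Alon~\cite{Alon}; see~\cite[Section~5.5]{AS}}]\label{thm:Alon}
Let $1/\Delta\ll\xi$. Every digraph with all in- and outdegrees at most $\Delta$ can be decomposed into at most $(1+\xi)\Delta$ linear forests.
\end{thm}

We use the inequalities of Chernoff and Hoeffding in their standard forms. We also use Cheeger's inequality (see~\cite{HLW}): if at least $h|U|$ edges leave each set $U$ of at most half the vertices of a $d$-regular graph, with loops allowed, then its second largest eigenvalue is at most $d-h^2/(2d)$. The first fact below follows from Hall's theorem, and the second by greedily removing cycles and then maximal paths.

\begin{fact}\label{fact:Hall}
Consider a bipartite graph with classes $P$ and $Q$, where $|P|\leq|Q|$. If each vertex has at most $|Q|/2$ non-neighbours in the opposite class, then some matching covers $P$.
\end{fact}

\begin{fact}\label{fact:cycles}
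A multidigraph with $\sum_v|d^+(v)-d^-(v)|=2x$ can be decomposed into cycles and $x$ paths. Here loops count as cycles.
\end{fact}

\subsection{Bipartite expanders}

A bipartite graph $G$ with classes $X$ and $Y$ is a \emph{$(q,\nu,\xi)$-expander} if all its degrees are $(1\pm\xi)q$ and $\sigma_2(G)\leq(1-\nu+\xi)q$. Suppose that $G$ has $O(n)$ vertices. A subset $Z$ of one class is a \emph{$p$-sample} if $|Z\cap N|=p|N|+o(n)$ whenever $N$ is the common neighbourhood of two, possibly equal, vertices of the other class.

\begin{lm}\label{lm:inherit}
Let $G$ be a $(q,\nu,\xi)$-expander on $O(n)$ vertices, where $q/n$ and $p$ are bounded away from zero.
\begin{enumerate}[\rm(i)]
\item Deleting at most $\xi'q$ vertices, or changing at most $\xi'q$ edges at each vertex, gives a $(q,\nu,\xi+\xi')$-expander.
\item If $X'\subseteq X$ and $Y'\subseteq Y$ are $p$-samples, then $G[X',Y']$ is a $(pq,\nu,\xi+o(1))$-expander.
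\item Keeping each edge independently with probability $p$ gives a $(pq,\nu,\xi+o(1))$-expander with high probability.
\end{enumerate}
\end{lm}

\begin{proof}
Passing to a submatrix does not increase $\sigma_2$, and a matrix whose absolute row and column sums are at most $\xi'q$ has norm at most $\xi'q$. This gives (i).

For (ii), let $H$, $H_1$, and $H_2$ be the matrices of $G$, $G[X',Y]$, and $G[X',Y']$, with rows indexed by vertices of $X$. The entries of $H_1^TH_1-pH^TH$ and of $H_2H_2^T-pH_1H_1^T$ are $o(n)$, so these matrices have norm $o(n^2)$. Hence $\sigma_2(H_2)^2=p^2\sigma_2(H)^2+o(n^2)$. The degrees are correct by the definition of a sample.

For (iii), let $H_3$ be the new matrix. By Chernoff's bound, the degrees are as required and the off-diagonal entries of $H_3^TH_3-p^2H^TH$ are $o(n)$. Its diagonal entries are $O(n)$, so its norm is again $o(n^2)$.
\end{proof}

Let $\phi\colon Y\to X$ be a bijection. A perfect matching $M$ from $X$ to $Y$ \emph{closes} $\phi$ if $M$ and the pairs $y\phi(y)$ form a single cycle.

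\begin{lm}\label{lm:contract}
Let $1/m\ll\xi\ll\nu,p$. Let $G$ be a $(q,\nu,\xi)$-expander with $|X|=|Y|=m$ and $q\geq pm$, and let $\phi\colon Y\to X$ be a bijection. Then some perfect matching of $G$ closes $\phi$. If $G$ is regular and has no edge $\phi(y)y$, then $G$ can be decomposed into such matchings.
\end{lm}

\begin{proof}
Choose $\xi\ll\nu'\ll\tau\ll\nu,p$. Define a digraph on $X$ by replacing each edge $xy$ of $G$ with $x\phi(y)$ and discarding loops. Its Hamilton cycles correspond to matchings which close $\phi$. By Theorem~\ref{thm:KO}, it suffices to show that this digraph is a robust $(\nu',\tau)$-outexpander.

Let $H$ be the matrix of $G$, and let $u$ be the constant unit vector on $X$. Then $\|H^Tu\|\geq(1-\xi)q$ and $\sigma_1(G)\leq(1+\xi)q$. Each unit vector $v\perp u$ satisfies $\|H^Tu\|^2+\|H^Tv\|^2\leq\sigma_1(G)^2+\sigma_2(G)^2$, and so $\|H^Tv\|\leq(1-\nu/2)q$.

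Let $S\subseteq X$ have size $sm$, where $\tau\leq s\leq1-\tau$. Suppose that fewer than $|S|+\nu'm$ vertices have at least $2\nu'm$ neighbours in $S$. Then some $T\subseteq Y$ with $|T|=|S|$ satisfies $e(S,T)\geq(1-\xi)qsm-3\nu'm^2$. On the other hand, write the indicator vectors of $S$ and $T$ as the constant $s$ plus a vector of sum zero. This gives
\[e(S,T)\leq qm\bigl(s^2+(1-\nu/2)s(1-s)+3\xi\bigr)=qm\bigl(s-\nu s(1-s)/2+3\xi\bigr),\]
a contradiction.
\end{proof}

The next lemma is a variant of~\cite[Lemma~4.1]{LPY}.

\begin{lm}\label{lm:close}
Let $1/m\ll\xi\ll\nu,p$, and let $F$ be a spanning linear forest on some vertex set. Partition the last vertices of its paths into $X_1,\dots,X_s$ and the first vertices into $Y_1,\dots,Y_s$, where $X_i\cap Y_i=\emptyset$ and $|X_i|=|Y_i|\geq m$. For each $i$, let $H_i$ be a $(q_i,\nu,\xi)$-expander directed from $X_i$ to $Y_i$, with $q_i\geq p|X_i|$. Join $i$ and $j$ if some path of $F$ runs from $Y_i$ to $X_j$, and suppose that the resulting graph on $[s]$ is connected. Then $F$ extends to a Hamilton cycle using one perfect matching of each $H_i$.
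\end{lm}

\begin{proof}
Relabel so that each $i<s$ is joined to some $j>i$. We add the matchings in order, maintaining a linear forest until the last step. At step $i$, let $\phi(y)$ be the last vertex of the current path starting at $y\in Y_i$, provided that this vertex lies in $X_i$. Extend $\phi$ arbitrarily to a bijection from $Y_i$ to $X_i$, and add a matching which closes $\phi$, using Lemma~\ref{lm:contract}.

If $i<s$, then the path which joins $i$ to some $j>i$ has not been touched earlier. Hence at least one value of $\phi$ was chosen arbitrarily, and no cycle is created. At step $s$, all paths run from $Y_s$ to $X_s$, so we obtain a Hamilton cycle.
\end{proof}

\section{Frames}\label{sec:frames}

Let $W\subseteq V(D)$, and let $X_1,\dots,X_k$ and $Y_1,\dots,Y_k$ be two partitions of $V(D)\sm W$ into non-empty sets. Let $G_a$ be the bipartite graph formed by the edges from $X_a$ to $Y_a$. An edge is \emph{exceptional} if it lies in no $G_a$. Join $a,b\in[k]$ whenever $X_a\cap Y_b\neq\emptyset$. For each component $I$ of this graph, the set $\bigcup_{a\in I}X_a=\bigcup_{a\in I}Y_a$ is called a \emph{block}. All edges between different blocks are exceptional.

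\begin{definition}
These sets form an \emph{$(\eps,\nu)$-frame} if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item $|W|\leq\eps n$, and each vertex outside $W$ lies in at most $\eps n$ exceptional edges.\label{F1}
\item For each $a$, one of $X_a,Y_a$ lies in $A$ and the other in $B$. Also, $|X_a|=|Y_a|$ and $\sigma_2(G_a)\leq(1-\nu)d$.\label{F2}
\item Each non-empty set $X_a\cap Y_b$ has at least $\nu n$ vertices.\label{F3}
\item If $S$ is a subset of a block $Z$ and $|S|,|Z\sm S|\geq d/2$, then at least $\nu n^2$ non-exceptional edges go from $S$ to $Z\sm S$.\label{F4}
\end{enumerate}
\end{definition}

In a frame, each $G_a$ is a $(d,\nu,O(\eps))$-expander. Since $|X_a|\geq d-\eps n$, we have $k=O(1)$.

\begin{lm}\label{lm:frame}
For every $\alpha>0$ and every function $g\colon(0,1]\to(0,1]$, there is a finite set of pairs $(\eps,\nu)$ with $\eps\leq g(\nu)$ such that, if $n$ is sufficiently large, then $D$ has an $(\eps,\nu)$-frame for one of these pairs.
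\end{lm}

\begin{proof}
Let $K=\lceil8/\alpha\rceil$ and $J=K(K^2+2)$, and choose $1/n\ll\nu_1\ll\dots\ll\nu_J\ll\alpha$. Consider the $d$-regular graph with vertices $v^+,v^-$ for each $v\in V(D)$ and an edge $u^+v^-$ for each edge $uv$ of $D$. Let $k(i)$ be the largest number of parts in a partition of its vertices into parts of size at least $d/2$ with at most $\nu_in^2$ edges between parts.

As $1\leq k(1)\leq\dots\leq k(J)\leq K$, there is an $i$ with $k(i)=k(i+K^2+1)$. Call this value $k$, and let $Z_1,\dots,Z_k$ be a partition attaining $k(i)$. Put $X_a=\{v:v^+\in Z_a\}$ and $Y_a=\{v:v^-\in Z_a\}$. For some $j$ with $i\leq j\leq i+K^2$, no set $X_a\cap Y_b$ has size in $(\nu_jn,\nu_{j+1}n]$. Write $\omega=\nu_{j+1}$. Since $k(j+1)=k$, any partition of a set $Z_a$ into two parts of size at least $d/2$ is crossed by at least $\omega n^2/2$ edges.

Move into $W$ each vertex $v$ such that $v^+$ or $v^-$ sends at least $\sqrt{\nu_j}n$ edges to other parts. Also move into $W$ each set $X_a\cap Y_b$ of original size at most $\nu_jn$. By regularity, $|X_a|$ and $|Y_a|$ originally differed by $O(\nu_jn)$, so they now differ by $O(\sqrt{\nu_j}n)$. View each remaining vertex of $X_a\cap Y_b$ as an arc from $b$ to $a$. Apply Fact~\ref{fact:cycles}, and move the vertices corresponding to the paths into $W$. Now $|X_a|=|Y_a|$ for all $a$, and $|W|=O(\sqrt{\nu_j}n)$. Each non-empty $X_a\cap Y_b$ has at least $\omega n/2$ vertices. So \ref{F1} and \ref{F3} hold with $\eps=\nu_j^{1/3}$ and $\nu=\omega^3$.

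Regard $G_a$ as a subgraph of the auxiliary graph. If $U$ contains at most half of its vertices, then
\begin{equation}\label{eq:conductance}
e_{G_a}(U,V(G_a)\sm U)\geq\omega n|U|/6.
\end{equation}
Indeed, this follows from the minimum degree if $|U|\leq d/2$, and from the cut property of $Z_a$ otherwise. In particular, $G_a$ is connected, so $X_a$ lies in one class and $Y_a$ in the other. Adding loops to make $G_a$ regular does not decrease its eigenvalues, so Cheeger's inequality gives \ref{F2}.

Suppose that $S$ violates \ref{F4}. As $D$ is regular and has $O(\eps n^2)$ exceptional edges, at most $3\nu n^2$ non-exceptional edges enter or leave $S$. By \eqref{eq:conductance}, for each $a$, either $S$ or its complement contains at most $18\omega^2n$ vertices of $G_a$. The same alternative must hold for $a$ and $b$ whenever $X_a\cap Y_b\neq\emptyset$. Hence $S$ or $Z\sm S$ has fewer than $d/2$ vertices, a contradiction.
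\end{proof}

\section{Extending feasible forests}\label{sec:complete}

Fix a frame with at most two blocks. A set of edges is \emph{balanced} if, for each $a$, it has as many edges with tail in $X_a$ as with head in $Y_a$. The following definition is modelled on the feasible systems of~\cite{Granet}.

\begin{definition}
A \emph{feasible forest} is a balanced linear forest of at most $\sqrt\eps n$ exceptional edges in which every vertex of $W$ is internal. If there are two blocks, we also require one of its paths to have its ends in different blocks.
\end{definition}

The \emph{test sets} are the sets $X_a\cap Y_b$ and the common neighbourhoods of two, possibly equal, vertices in a graph $G_a$. An \emph{$\ell$-grid} consists of partitions of $A\sm W$ into $A_1,\dots,A_\ell$ and of $B\sm W$ into $B_1,\dots,B_\ell$ such that each part contains $|N|/\ell+o(n)$ vertices of every test set $N$ in its vertex class.

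\begin{thm}\label{thm:complete}
Let $1/n\ll\eps\ll\rho\ll1/\ell\ll\nu,\alpha$. Suppose that $D$ has an $(\eps,\nu)$-frame with at most two blocks, an $\ell$-grid, and edge-disjoint feasible forests $F_1,\dots,F_d$. Suppose that, for all $i,j\in[\ell]$, at least $\rho n$ of these forests have no vertex in $A_i\cup B_j$. Then $D$ has a Hamilton decomposition.
\end{thm}

The forests cover every edge at $W$, but they need not cover the other exceptional edges.

\begin{proof}
We may assume that $\nu\leq\alpha$. Choose constants with
\[\eps\ll1/\Lambda\ll\mu\ll\gamma\ll\theta'\ll\theta\ll\eta\ll\rho.\]
Put $\xi=\eps^{1/5}$, $r=\lfloor\eta n\rfloor$, $t=\lfloor\theta n\rfloor$, $s=k\ell^2$, and $V'=V(D)\sm W$. We call the elements of $[d]$ \emph{colours}.

\step{Step 1: Refining the frame.}
For each $a$, partition $X_a$ and $Y_a$ into sets $X_{aij}$ and $Y_{aij}$, where $i,j\in[\ell]$, such that
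\[X_{aij}\cup Y_{aij}\subseteq A_i\cup B_j\quad\text{and}\quad|X_{aij}|=|Y_{aij}|=|X_a|/\ell^2+o(n).\]
Suitable sizes exist by the definition of a grid. Given the sizes, choose all partitions independently and uniformly at random. We write $P=(a,i,j)$ and call $(X_P,Y_P)$ a \emph{pair}. With high probability, all these sets are $\ell^{-2}$-samples of $G_a$. So each pair spans a $(d/\ell^2,\nu,O(\eps))$-expander.

Call $P$ and $Q$ \emph{adjacent} if $X_P\cap Y_Q$ or $X_Q\cap Y_P$ has at least $\nu n/(2\ell^3)$ vertices. With high probability, the following holds whenever $X_a\cap Y_b\neq\emptyset$. If this set lies in $A$, then each $(a,i,j)$ is adjacent to each $(b,i,j')$. If it lies in $B$, then each $(a,i,j)$ is adjacent to each $(b,i',j)$. Both situations occur for every index, so the pairs within each block form a connected graph.

\step{Step 2: Reserving colours and edges.}
Give each pair $P$ its own $r$ \emph{final} colours $c$, chosen so that $F_c$ avoids $X_P\cup Y_P$. Choose $t$ other colours, called \emph{cleaning} colours. The remaining $b=d-sr-t$ colours are \emph{bulk} colours.

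We enlarge each cleaning forest $F_c$ so that, for every pair $P$, it has as many tails in $X_P$ as heads in $Y_P$. Since $F_c$ is balanced, this requires at most $|F_c|$ new edges, each from a prescribed set $X_{aij}$ to a prescribed set $Y_{ai'j'}$. There are linearly many choices at every vertex. We choose unused edges greedily, forming a matching disjoint from $V(F_c)$ and avoiding the $O(\eps^{1/4}n)$ vertices which have already been chosen $\lfloor\eps^{1/4}n\rfloor$ times. Afterwards, each forest has at most $\xi n$ vertices, and each vertex of $V'$ lies in at most $\xi n$ forests.

Let $D_0$ consist of the non-exceptional edges which lie in no $F_c$. By Lemma~\ref{lm:inherit}, we can choose disjoint random sets $\Gamma,\Gamma_0\subseteq D_0$ with the following properties. Each $\Gamma\cap G_a$ is a $(\gamma n,\nu,\xi)$-expander. The set $\Gamma_0$ is the union of one $(r+t-\theta'n,\nu,\xi)$-expander from $X_P$ to $Y_P$ for each pair $P$.

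\step{Step 3: Spanning forests for the final colours.}
Fix a bijection $\phi_P\colon Y_P\to X_P$ for each pair $P$. For each final colour $c$ of $P$ in turn, we extend $F_c$ to a spanning linear forest $Q_c$ consisting of a path from $y$ to $\phi_P(y)$ for every $y\in Y_P$. We use only \emph{available} edges, meaning unused edges of $D_0\sm(\Gamma\cup\Gamma_0)$. At any time, each vertex of $V'$ lies in at most $\sqrt\eta n$ unavailable edges.

Let $u$ and $v$ be distinct vertices of a block $Z$, and forbid at most $\nu n/10$ other vertices. At least $d/2$ vertices can be reached from $u$ in one step. By \ref{F4}, each further step reaches $\nu n/2$ new vertices, until fewer than $d/2$ vertices of $Z$ remain. At that point we have reached an available inneighbour of $v$. So there is an available path from $u$ to $v$ of length at most $6/\nu$ which avoids the forbidden vertices.

Write $Y_P=\{y_1,\dots,y_m\}$, where $m\leq2n/\ell^2$. Greedily choose disjoint paths of this kind from $y_i$ to $\phi_P(y_i)$ for $2\leq i\leq m$. They are to avoid $V(F_c)$ and to have no internal vertex in $X_P\cup Y_P$. Add these paths to $F_c$, together with temporary edges $\phi_P(y_i)y_{i+1}$ for all $i$ modulo $m$. The result is a balanced linear forest with $O(n/(\nu\ell^2))$ edges.

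Regard this forest as spanning. For each $a$, equally many paths end in $X_a$ and start in $Y_a$. By Lemma~\ref{lm:inherit}(i), the available edges between these ends form an expander to which Lemma~\ref{lm:close} applies. The connectivity condition of that lemma holds as well: each non-empty $X_a\cap Y_b$ contains a path of length zero, and $F_c$ joins the blocks if there are two. We obtain a Hamilton cycle, and deleting the temporary edges gives $Q_c$.

\step{Step 4: The bulk colours.}
Let $H$ consist of the edges which are still available. Each vertex of $V'$ has an outedge in exactly $(s-1)r$ of the forests $Q_c$, and likewise for inedges. Hence all in- and outdegrees of $H$ on $V'$ equal $b+\theta'n-\gamma n\pm O(\xi n)$.

Decompose $H$ into linear forests using Theorem~\ref{thm:Alon}, and regard them as spanning $V'$. Each vertex is an end of a path in only $O(\xi n)$ of them. Therefore at least $b+\theta'n/2$ of these forests have at most $\sqrt\xi n$ paths. Call these forests \emph{good}.

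We treat the bulk colours $c$ in turn. Choose a good forest $L_c$ uniformly at random among those not chosen before. Delete $V(F_c)$ from it, and cut the remaining paths into at most $3n/\Lambda$ pieces, each with at most $\Lambda$ vertices. Select each piece independently with probability $\mu$, and let $R_c$ be the set of vertices in selected pieces. Put
\[F_c'=F_c\cup\bigl(L_c-(V(F_c)\cup R_c)\bigr).\]
This is a balanced linear forest which spans $V(D)\sm R_c$ and has at most $4n/\Lambda$ paths. Call a vertex \emph{active} for $c$ if it lies in $R_c$ or is an end of one of these paths. The cycle of colour $c$ will use edges of $\Gamma$ only at active vertices.

Fix $v\in V'\sm V(F_c)$ and condition on all earlier colours. The probability that $v$ is an end in $L_c$, or has an $L_c$-neighbour in $V(F_c)$, is $O(\xi/\theta')$. The probability that $v$ or one of its $L_c$-neighbours is selected is at most $3\mu$. So $v$ is active with probability at most $4\mu$. By Chernoff's bound, with high probability no vertex is active more than $6\mu n$ times. While this bound holds, the unused part of each $\Gamma\cap G_a$ is a $(\gamma n,\nu,O(\mu/\gamma))$-expander.

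By Hoeffding's inequality, the following holds with conditional probability $1-o(1/n)$. Up to the at most $\xi n$ vertices of $F_c$, the set $R_c$ induces $\mu$-samples of all these expanders. Moreover, it contains at least $\mu\nu n/2$ vertices of each non-empty $X_a\cap Y_b$. Thus, with high probability, these properties hold for every bulk colour.

Since $1/\Lambda\ll\mu\gamma$, we can greedily extend each path of $F_c'$ at both ends, using unused edges of $\Gamma$ to distinct vertices of $R_c$. We obtain a balanced spanning linear forest with all ends in $R_c$. By Lemma~\ref{lm:inherit}, the unused edges of $\Gamma\cap G_a$ from its last vertices to its first vertices form a $(\mu\gamma n,\nu,O(\mu/\gamma))$-expander. The connectivity condition holds as in Step~3, because edges of $\Gamma$ stay inside blocks. So Lemma~\ref{lm:close} gives a Hamilton cycle containing $F_c$.

\step{Step 5: The cleaning colours.}
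Let $D'$ consist of the edges which lie in no $Q_c$, no bulk cycle, and no cleaning forest. It contains $\Gamma_0$ and has no edge at $W$. The outdegree of $v\in V'$ in $D'$ is $r+t$ minus the number of cleaning forests with an outedge at $v$, and similarly for indegrees.

Call an edge of $D'$ \emph{good} if, for some $P$, it goes from $X_P$ to $Y_P$ and is not of the form $\phi_P(y)y$. Call the other edges of $D'$ \emph{bad}. Since $\Gamma_0\subseteq D'$, each vertex has at most $2\theta'n$ bad outedges and at most $2\theta'n$ bad inedges.

View a bad edge from $X_P$ to $Y_Q$ as an arc from $P$ to $Q$. By Step~2, the resulting multidigraph has equal in- and outdegree at each pair, so it decomposes into cycles. Each such cycle corresponds to at most $s$ bad edges. These edges form a matching, because $D$ is bipartite and so their tails all lie in the same vertex class.

Greedily add each of these matchings to a cleaning forest which is vertex-disjoint from it and currently has at most $\theta n$ edges. This is possible since at most $2s(4\theta'+\xi)n+8\theta'n/\theta<t$ forests are unsuitable at any time. Each cleaning forest still has as many tails in $X_P$ as heads in $Y_P$, for every $P$.

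Now extend the cleaning forests in turn to Hamilton cycles, applying Lemma~\ref{lm:close} to the pairs and the unused good edges of $\Gamma_0$. The relevant graphs are $(r,\nu,O(\theta/\eta))$-expanders by Lemma~\ref{lm:inherit}(i). The connectivity condition follows from Step~1 and the feasibility of $F_c$.

\step{Step 6: The final colours.}
Only good edges remain, and each vertex of $V'$ has exactly $r$ remaining outedges and $r$ remaining inedges. So the remaining graph from $X_P$ to $Y_P$ is $r$-regular. It differs from $\Gamma_0$ in $O(\theta n)$ edges at each vertex, so it is an $(r,\nu,O(\theta/\eta))$-expander. By Lemma~\ref{lm:contract}, it decomposes into $r$ perfect matchings which close $\phi_P$. Adding these to the $r$ forests $Q_c$ belonging to $P$ completes the decomposition.
\end{proof}

\section{Decomposing the exceptional edges: proof of Theorem~\ref{thm:cut}}\label{sec:exceptional}

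Throughout this section, $D$ has an $(\eps,\nu)$-frame with at most two blocks, $\ell$ is a multiple of $4$, and
\[1/n\ll\eps\ll\rho\ll1/\ell\ll\beta,\nu\qquad\text{and}\qquad\beta\ll\alpha.\]

\subsection{Placeholders and systems}

For $w\in W$ and $a\in[k]$, the edges from $w$ to $Y_a$ form an \emph{out-bundle} of index $a$, and the edges from $X_a$ to $w$ form an \emph{in-bundle} of index $a$. Each of them \emph{leads to} the block containing $X_a\cup Y_a$. A bundle is \emph{soft} if it has at least $\beta n$ edges. An exceptional edge is \emph{hard} if it lies in no soft bundle. Every vertex lies in $O(\beta n)$ hard edges.

Replace each edge of a soft bundle by a \emph{placeholder}. This has the same end in $W$, but its other end is a new vertex of degree one. For the purpose of balance, the new vertex counts as a member of $Y_a$ or $X_a$, respectively.

An \emph{$r$-system} is a balanced set of hard edges and placeholders in which all in- and outdegrees are at most $r$, with equality at every vertex of $W$. Since $|X_a|=|Y_a|$, the set of all hard edges and placeholders is a $d$-system. A $1$-system is called a \emph{colour}. It is the union of an \emph{$A$-factor}, formed by its edges directed from $A$ to $B$, and a \emph{$B$-factor}, formed by its other edges. Thus a factor is a balanced matching which covers $W$, and the union of any $A$-factor and any $B$-factor is a colour. A colour is \emph{clean} if its hard edges form a matching.

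Suppose that there are two blocks. A vertex of $W$ is \emph{$\beta'$-split} if it has bundles of size at least $\beta'n$ leading to both blocks. Let $W_0$ be the set of $\beta$-split vertices. Every vertex outside $W_0$ has a \emph{side}: this is its own block if it is not in $W$, and otherwise the block to which its soft bundles lead. A \emph{link} is an edge of $D$ whose ends lie outside $W_0$ and on different sides. All links are hard.

A clean colour is \emph{connecting} if it contains a link, or if its two edges at some vertex of $W$ are placeholders leading to different blocks. When there is only one block, there are no links and every clean colour counts as connecting.

\begin{lm}\label{lm:round}
Give the edges of a system weights in $[0,1]$. Suppose that the weighting is balanced, and that each vertex of $W$ has in- and outweight equal to an integer $r'$. Then the system has a balanced subset $S'$ with the following property. For each single edge, each soft bundle, and the set of inedges or of outedges at each vertex, the number of its edges in $S'$ is its weight rounded up or down.
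\end{lm}

\begin{proof}
Form a network with a node for each $a\in[k]$, a node for each soft bundle, and nodes $v^+,v^-$ for each vertex $v$. Add arcs from $a$ to $x^+$ for $x\in X_a$, and from $y^-$ to $a$ for $y\in Y_a$. An edge $uv$ becomes an arc from $u^+$ to $v^-$, except that the placeholders of a bundle are routed through the node of that bundle. The weights define a flow in which, for $w\in W$, the node $w^+$ supplies $r'$ units and $w^-$ receives $r'$ units. By the integrality theorem for flows, all arc values can be rounded up or down to give an integer flow with the same supplies.
\end{proof}

Taking constant weights, we can split an $r$-system into an $r'$-system and an $(r-r')$-system, dividing each soft bundle proportionally up to rounding. In particular, an $r$-system decomposes into $r$ $A$-factors and $r$ $B$-factors.

\subsection{Halving a system}

\begin{lm}\label{lm:halve}
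Let $S$ be an $r$-system with $r\geq d/40$, and let $C\in\{A,B\}$. Partition the hard edges of $S$ into $H^1$ and $H^2$. Let $K$ be a set of hard edges, and let $\mathcal N$ be a family of at most $n^3$ subsets of $C$. Then $S$ splits into an $\lfloor r/2\rfloor$-system $S_1$ and an $\lceil r/2\rceil$-system $S_2$, and $C$ splits into $C_0,C_1,C_2$ with $|C_0|=O(1)$, such that the following hold.
\begin{enumerate}[\rm(i)]
\item At each vertex of $C_1$, the edges of $H^1$ lie in $S_1$ and those of $H^2$ lie in $S_2$. At each vertex of $C_2$, the reverse holds.
\item The edges of $S$ in $K$, and those in each soft bundle, are divided equally between $S_1$ and $S_2$ up to $O(\beta n)$.
\item $|N\cap C_i|=|N|/2\pm n^{3/4}$ for all $N\in\mathcal N$ and $i\in[2]$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\lambda=\lfloor r/2\rfloor/r$. Give each $v\in C$ a variable $y_v=(y_v^1,y_v^2)$ in the triangle with corners $(0,0)$, $(1,0)$, and $(0,1)$. These variables determine edge weights as follows. An edge of $H^i$ has weight $y_v^i$, where $v$ is its unique end in $C$. For each $w\in W$, fix an out-bundle and an in-bundle which each have at least $r/(2k)$ placeholders in $S$. All placeholders in other bundles have weight $\lambda$. On each fixed bundle, use the constant weight which makes the out- or inweight of $w$ equal to $\lfloor r/2\rfloor$. This weight is $\lambda\pm O(\beta)$, so it lies in $[0,1]$.

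The weights are affine functions of the variables. At the starting point, where $y_v=(\lambda,\lambda)$ for all $v$, every weight is $\lambda$. We shall preserve the values of $k+2$ affine functions: the imbalance at each $a\in[k]$, the weight of $K\cap S$, and $\sum_v(y_v^1+y_v^2)$.

Divide $C$ into $O(n^{2/3})$ groups of size at most $n^{1/3}$. For each group, the values of its variables which preserve these functions form a polytope. At a vertex of this polytope, at most $k+2$ variables are not corners of the triangle. Indeed, every such variable can be moved both ways along some line, and $k+3$ such moves have a non-trivial combination which preserves all the functions.

Independently for each group, choose a random vertex of its polytope whose expectation is the starting point. By Hoeffding's inequality, there is an outcome with $\sum_{v\in N}y_v^i=\lambda|N|\pm n^{0.7}$ for all $N\in\mathcal N$ and $i\in[2]$. Now treat the $O(n^{2/3})$ variables which are not corners as one group, and move to a vertex of its polytope.

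At most $k+2$ variables are now not corners. Since $\sum_v(1-y_v^1-y_v^2)=n(1-2\lambda)\leq n/r$, only $O(1)$ variables equal $(0,0)$. Let $C_1=\{v:y_v=(1,0)\}$ and $C_2=\{v:y_v=(0,1)\}$, and let $C_0$ be the rest of $C$. Then (iii) holds.

Obtain $S_1$ from Lemma~\ref{lm:round}, and put $S_2=S\sm S_1$. Both are systems, as vertices outside $W$ have degree at most $\eps n$. The only hard edges with fractional weight are the $O(\beta n)$ edges at $C_0$. This gives (i) and (ii).
\end{proof}

\begin{lm}\label{lm:32}
Let $S_0$ be a $d$-system and let $K\subseteq S_0$ be a set of hard edges. Then there are a set $\Omega$ of $O(1)$ vertices, an $\ell$-grid, and a decomposition of $S_0$ into $32$ systems, each an $r$-system for some $r=d/32\pm1$, with the following properties.
\begin{enumerate}[label=\rm(P\arabic*)]
\item In each system, the hard edges at a vertex outside $\Omega$ are all inedges or all outedges.\label{P1}
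\item In each system, either all or none of the hard edges at a vertex of $A\sm\Omega$ are links.\label{P2}
\item Each system contains a $1/32$ share of $K$, and of each soft bundle, up to $O(\beta n)$.\label{P3}
\item For all $i,j\in[\ell]$, some system has no hard edge at $(A_i\cup B_j)\sm\Omega$.\label{P4}
\end{enumerate}
\end{lm}

\begin{proof}
We apply Lemma~\ref{lm:halve} to every current system in each of five rounds, always with the set $K$. In rounds 1 and 2, we take $C=B$ and $C=A$, respectively, and $H^2=\emptyset$. In rounds 3 and 4, we take $C=B$ and $C=A$, and $H^1$ consists of the hard edges directed from $A$ to $B$. In round 5, we take $C=A$ and $H^1$ consists of the links. Let $\Omega$ be the union of all the sets $C_0$. Then \ref{P1}--\ref{P3} hold.

In rounds 1 and 2, let $\mathcal N$ consist of the test sets in $C$. In the second application of round 2, also include their intersections with the two parts of $A$ found in the first application. Assigning the vertices of $\Omega$ arbitrarily, we get two parts of $B$ and, by taking the common refinement, four parts of $A$. These divide all test sets evenly up to $o(n)$. Delete $W$, and split each part at random into $\ell/2$ or $\ell/4$ sets, respectively. With high probability, this gives an $\ell$-grid.

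Given $i$ and $j$, one of the two systems from round 1 has no hard edge at $B_j\sm\Omega$. One of its halves from round 2 also has no hard edge at $A_i\sm\Omega$. This proves \ref{P4}.
\end{proof}

A factor is \emph{rare} if it contains a hard edge at $\Omega$. Any family of edge-disjoint factors has $O(\beta n)$ rare members. By \ref{P1}, an $A$-factor and a $B$-factor from the same one of the $32$ systems form a clean colour unless both are rare.

A \emph{tidy colouring} of $S_0$ is obtained by decomposing each of the $32$ systems into clean colours. One always exists, since we can pair each rare factor with a factor which is not rare.

\subsection{From colours to feasible forests}

View an edge from $X_a$ to $Y_b$ as an arc from $a$ to $b$. An \emph{index cycle} is a set of hard edges which avoid $W$ and whose arcs form a cycle on $[k]$. It is a balanced matching, and all its tails lie in the same vertex class.

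\begin{lm}\label{lm:realise}
Let $\mathcal C$ be a family of $m\geq0$ edge-disjoint index cycles consisting of links. Let $S_0$ be the $d$-system of all placeholders and all hard edges outside these cycles. Suppose that $S_0$ has a tidy colouring for which one of the following holds.
\begin{enumerate}[\rm(a)]
\item All colours are connecting.
\item At least $d-m$ colours are connecting, $m\geq\beta n$, and each vertex lies in at most $\sqrt\ell$ members of $\mathcal C$.
\end{enumerate}
Then $D$ has a Hamilton decomposition.
\end{lm}

\begin{proof}
First we make the colours small. A colour is balanced and has at most $2|W|$ edges at $W$. By Fact~\ref{fact:cycles}, all but $O(\eps n)$ of its edges can be split into index cycles. Delete these cycles, keeping one that contains a link if there is one. Each colour now has $O(\eps n)$ edges, and connecting colours remain connecting.

By \ref{P4}, for all $i,j\in[\ell]$, at least $d/40$ colours have no hard edge at $A_i\cup B_j$. Choose $\lceil\rho n\rceil$ of them, using different colours for different $(i,j)$, and declare $A_i\cup B_j$ \emph{forbidden} for these colours. At most $3n/\ell$ vertices are forbidden for any colour, and at most $2\ell^2\rho n$ colours have forbidden vertices.

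In case (b), we add a different member of $\mathcal C$ to each colour which is not connecting. It must avoid the vertices of that colour and the vertices forbidden for it. Each colour rules out $O(n/\sqrt\ell)$ members of $\mathcal C$, and each member rules out $O(\eps n+\ell^2\rho n)$ colours. Both numbers are at most $m/2$, so Fact~\ref{fact:Hall} gives such an assignment. Now all colours are connecting.

Next, take the soft bundles in turn and replace their placeholders bijectively by their real edges. We require that the new end outside $W$ is neither already in the colour nor forbidden for it. Each colour rules out $O(n/\ell)$ edges of the bundle, and each edge rules out $O(\eps n+\ell^2\rho n)$ colours. Since the bundle has at least $\beta n$ edges, Fact~\ref{fact:Hall} applies again.

In each resulting set $F$, every vertex outside $W$ has degree at most one. A cycle in $F$ would therefore lie in $W$ and consist of hard edges, but these form a matching. So $F$ is a balanced linear forest with $W$ in its interior.

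Suppose that there are two blocks. If $F$ had two placeholders at one vertex leading to different blocks, then they have become a path between the blocks. Otherwise, $F$ contains a link. Each end of this link either lies outside $W$ and ends its path, or lies in $W\sm W_0$ and is joined by a former placeholder to an end of the path on its own side. In both cases, $F$ is feasible. Now apply Theorem~\ref{thm:complete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Choose $\beta\ll\alpha$. By Lemma~\ref{lm:frame}, $D$ has an $(\eps,\nu)$-frame with $\eps\ll\nu,\beta,\zeta$, so we can choose $\rho$ and $\ell$ as above. Every block has at least $d$ vertices, and only $O(\eps n^2)$ edges leave it. Hence there is just one block. Apply Lemma~\ref{lm:realise}(a) with $\mathcal C=\emptyset$ and any tidy colouring.
\end{proof}

\section{The two-block case: proofs of Theorems~\ref{thm:oriented} and~\ref{thm:digraph}}\label{sec:two}

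We prove the two theorems together. Put $\kappa=1$ for Theorem~\ref{thm:oriented} and $\kappa=2$ for Theorem~\ref{thm:digraph}, and let $j=4/\kappa$. Any two vertices are joined by at most $\kappa$ edges, and
\begin{equation}\label{eq:degree}
\kappa n\leq4d-2.
\end{equation}
We take $\alpha=1/4$, so the constants in $O(\cdot)$ are now absolute.

In any frame, each block has at least $(2d-\eps n)/\kappa$ vertices in each class. So there are at most two blocks, and the setting of Section~\ref{sec:exceptional} applies. Since $|X_a|\geq d-\eps n$ and $n\leq jd$, at most $j$ indices $a$ satisfy $X_a\subseteq A$, and at most $j$ satisfy $X_a\subseteq B$. In the lemmas below, there are two blocks and $S_0$ is a $d$-system containing all placeholders.

\subsection{Spreading marked edges}

Suppose that some edges of a system are \emph{marked}. A decomposition of the system into factors is \emph{optimal} if it has as many $A$-factors, and as many $B$-factors, containing a marked edge as possible.

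Let $M$ be a factor, and let $e\notin M$ be an edge in the same direction whose tail $v$ lies in no hard edge of $M$. If $v\in X_a$, we say that $e$ has \emph{$M$-index} $a$. If $v\in W$, then $M$ has a placeholder at $v$, and the $M$-index of $e$ is the index of its bundle. There are at most $j$ possible $M$-indices.

\begin{lm}\label{lm:exchange}
Let $M$ and $M'$ be factors of the same kind in an optimal decomposition, where $M$ has no marked edge. Then no two marked edges of $M'$ have the same $M$-index. The same holds if $M$-indices are defined using heads and the sets $Y_a$.
\end{lm}

\begin{proof}
The union $M\cup M'$ consists of alternating cycles and alternating paths with ends outside $W$. Traverse each path so that edges of $M'$ are used forwards and edges of $M$ backwards. Give a tail in $X_a$, or a head in $Y_a$, the index $a$. View each path as an arc from the index of its first vertex to that of its last vertex.

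Since $M$ and $M'$ are balanced, this multidigraph has equal in- and outdegree everywhere, so it decomposes into cycles. Exchanging the edges of $M$ and $M'$ along the paths of one such cycle produces two new factors.

An edge of $M'$ with $M$-index $a$ is the first $M'$-edge of a path which starts at index $a$. Two such edges therefore give different arcs leaving $a$, and these lie in different cycles. If both edges are marked, then exchanging along one of these cycles puts a marked edge in each new factor. This contradicts optimality. The statement for heads follows by reversing all edges.
\end{proof}

\begin{lm}\label{lm:many}
Let $\beta\ll\delta\ll1$, and let $K\subseteq S_0$ be a set of links. Put $i=j-1$ if $K$ avoids $W$ and contains no index cycle, and put $i=j$ otherwise. Then $S_0$ has a tidy colouring with at least $\min\{d,|K|/i-\delta d\}$ connecting colours.
\end{lm}

\begin{proof}
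Apply Lemma~\ref{lm:32}, and let $S$ be one of the resulting systems, say an $r$-system. Mark its links and take an optimal decomposition. Let $p$ and $q$ be the numbers of $A$-factors and $B$-factors containing a link. Let $K'$ consist of the edges of $K\cap S$ which avoid $\Omega$.

Suppose that some $A$-factor $M$ has no link. By \ref{P2}, every edge of $K'$ directed from $A$ to $B$ has an $M$-index. At most $i$ values occur. Indeed, if $i=j-1$, then the arcs of these edges form an acyclic digraph on at most $j$ indices, and so some index has no outgoing arc. By Lemma~\ref{lm:exchange}, each $A$-factor contains at most $i$ edges of $K'$. The same argument applies to $B$-factors, using heads. Hence, by \ref{P3},
\[p=r,\quad\text{or}\quad q=r,\quad\text{or}\quad p+q\geq|K|/(32i)-O(\beta n).\]

Pair the factors so that $\min\{r,p+q\}$ colours contain a link. Let $z=O(\beta n)$ be the number of rare factors. Whenever a colour has two rare factors, exchange its $B$-factor with that of a colour with no rare factor. At most $z/2$ exchanges are needed, and each loses at most one colour with a link.

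Nothing is lost if $p=r$ or $q=r$. Nothing need be lost if $p+q\geq r+2z$ either, since we can then always exchange with a colour which has links in both factors. In the remaining case, at least $p+q-3z$ colours keep a link. So the number of connecting colours in $S$ is at least
\[\min\{r,|K|/(32i)-O(\beta n)\}\geq\frac rd\min\{d,|K|/i-\delta d\}.\]
Now sum over the $32$ systems.
\end{proof}

The next lemma has no error term. This is where the exact bound \eqref{eq:degree} will matter.

\begin{lm}\label{lm:few}
If $S_0$ contains exactly $L\leq d/1000$ links, then it has a tidy colouring with at least $L/j$ connecting colours.
\end{lm}

\begin{proof}
In each of the $32$ systems, mark the links and take an optimal decomposition. At least $d/40$ factors of each kind have no link. Suppose that some factor $M'$ has $j+1$ links. Only $O(\beta n)$ factors have a hard edge at the tail of one of these links. So there is a factor $M$ of the same kind, without links, for which all $j+1$ links have an $M$-index. This contradicts Lemma~\ref{lm:exchange}.

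Thus at least $L/j$ factors in total contain a link. In each system, pair every factor which is rare or contains a link with a factor which has neither property. Pair the other factors arbitrarily.
\end{proof}

\subsection{Using split vertices}

Let $\beta'\ll1$. Every vertex of $W$ has an out-bundle and an in-bundle of size at least $\beta'n$. It follows that a $\beta'$-split vertex has an out-bundle and an in-bundle of size at least $\beta'n$ which lead to different blocks.

\begin{lm}\label{lm:split}
Let $\beta\ll\beta'\ll1$.
\begin{enumerate}[\rm(i)]
\item If some vertex is $\beta'$-split, then $S_0$ has a tidy colouring with at least $\beta'n/40$ connecting colours.
\item If $\beta\ll1/C\ll\beta'$ and at least $C$ vertices are $\beta'$-split, then $S_0$ has a tidy colouring in which all colours are connecting.
\end{enumerate}
\end{lm}

\begin{proof}
For (i), take two bundles as above and decompose one of the $32$ systems into factors. By \ref{P3}, each of the two bundles meets at least $\beta'n/40$ factors which are not rare. Form $\lceil\beta'n/40\rceil$ colours from these. Complete the colouring without pairing two rare factors.

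For (ii), choose $1/C\ll\delta\ll1/T\ll\beta'$. By the pigeonhole principle, there are indices $a,b$ and $3T$ split vertices $w_{ih}$ in the same class, where $i\in[T]$ and $h\in[3]$, with the following properties. At each of them, the out-bundle of index $a$ and the in-bundle of index $b$ have size at least $\beta'n$ and lead to different blocks. Corresponding bundles at different vertices differ in size by at most $\delta n$.

Let $S$ be one of the $32$ systems, say an $r$-system. Split it into systems $S^1,\dots,S^T$, each of degree $r/T\pm1$, dividing every soft bundle equally up to $O(T)$. Consider each index $c\neq a$ for which the out-bundles of index $c$ at all the $w_{ih}$ have at least $\delta n$ edges. Let $x_c$ be the least number of placeholders that any of these bundles has in any $S^i$, and put $m_c=\lfloor x_c/(T-1)\rfloor$.

For all distinct $i,i'\in[T]$ and all $h\in[3]$, move $m_c$ outgoing placeholders of index $c$ at $w_{ih}$ from $S^i$ to $S^{i'}$. In return, move $m_c$ outgoing placeholders of index $a$ at $w_{ih}$ from $S^{i'}$ to $S^i$. There are enough of the latter, since $\sum_cm_c=O(n/T^2)$, whereas at least $\beta'n/(40T)$ are present.

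Degrees at $W$ do not change. For each $h$, the system $S^i$ loses $(T-1)m_c$ placeholders of index $c$ at $w_{ih}$, and gains $m_c$ at each $w_{i'h}$ with $i'\neq i$. The opposite happens for index $a$, so $S^i$ remains balanced. Afterwards, all but $O(\delta n)$ outedges of $w_{ih}$ in $S^i$ are placeholders of index $a$. Treat the inedges in the same way, with $b$ in place of $a$.

In $S^i$, mark the outedges at $w_{i1},w_{i2},w_{i3}$ which are not placeholders of index $a$, and the inedges at these vertices which are not placeholders of index $b$. Take an optimal decomposition. Only $O(\delta n)$ edges are marked, so there is a factor $M$ of each kind without marked edges. All marked edges of that kind have the same $M$-index, where we use tails for the outedges and heads for the inedges. By Lemma~\ref{lm:exchange}, every factor has at most one marked edge.

Pair the factors of $S^i$ without pairing two rare ones. Each colour has no marked edge at one of the three vertices, and is therefore connecting.
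\end{proof}

\subsection{Proofs of Theorems~\ref{thm:oriented} and~\ref{thm:digraph}}

\begin{proof}
Choose constants with
\[\beta_3\ll1/C\ll\beta_2\ll\delta_2\ll\beta_1\ll\delta_1\ll1.\]
By Lemma~\ref{lm:frame}, we can fix an $(\eps,\nu)$-frame and constants with $1/n\ll\eps\ll\rho\ll1/\ell\ll\beta_3,\nu$, where $\ell$ is a multiple of $4$. If there is one block, apply Lemma~\ref{lm:realise}(a) with $\beta=\beta_1$, $\mathcal C=\emptyset$, and any tidy colouring. So suppose that there are two blocks.

If at least $C$ vertices are $\beta_2$-split, take $\beta=\beta_3$ and apply Lemmas~\ref{lm:split}(ii) and~\ref{lm:realise}(a). We may therefore assume that fewer than $C$ vertices are $\beta_2$-split. Set
\[(\beta,\delta)=\begin{cases}(\beta_1,\delta_1)&\text{if no vertex is $\beta_1$-split},\\(\beta_2,\delta_2)&\text{otherwise}.\end{cases}\]
Then $|W_0|<C$, and $W_0=\emptyset$ in the first case. Let $\mathcal L$ be the set of all links. If $|\mathcal L|\geq(j+4\delta)d$, then Lemmas~\ref{lm:many} and~\ref{lm:realise}(a) finish the proof. So assume that $|\mathcal L|<(j+4\delta)d$.

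\step{Step 1: Finding many links of bounded degree.}
For $i\in[2]$, let $A^i$ and $B^i$ be the sets of vertices of $A\sm W_0$ and $B\sm W_0$ on side $i$. Put $b_0=|B\cap W_0|$. By \eqref{eq:degree},
\[(2d-\kappa|B^1|)+(2d-\kappa|B^2|)\geq2+\kappa b_0.\]
Let $e_i$ be the integer in $[0,2+\kappa b_0]$ nearest to $2d-\kappa|B^i|$. Then $e_1+e_2\geq2+\kappa b_0$.

A vertex $v\in A^i$ lies in at least $2d-\kappa|B^i|-f(v)$ links, where $f(v)$ is the number of edges between $v$ and $W_0$. Select $\max\{0,e_i-f(v)\}$ links at $v$. This selects at most $2C+2$ links at each vertex of $A$. The total number selected is at least
\[\frac{2d-\eps n}{\kappa}(2+\kappa b_0)-2db_0\geq(j-\delta)d.\]

Make a second selection with the roles of $A$ and $B$ exchanged. By the upper bound on $|\mathcal L|$, at least $(j-6\delta)d$ links are selected both times. Discard those which meet $W$. We obtain a set $K_0$ of at least $(j-7\delta)d$ links which avoids $W$ and has maximum degree at most $2C+2\leq\sqrt\ell$.

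\step{Step 2: Setting aside index cycles.}
Let $\mathcal C$ be a maximal family of edge-disjoint index cycles in $K_0$, and put $m=|\mathcal C|$. Let $K$ be the rest of $K_0$, and define $S_0$ as in Lemma~\ref{lm:realise}. An index cycle has at most $j$ edges, so
\begin{equation}\label{eq:m}
m\geq\bigl((j-7\delta)d-|K|\bigr)/j.
\end{equation}
Since $K$ contains no index cycle, Lemma~\ref{lm:many} gives a tidy colouring of $S_0$ with at least
\begin{equation}\label{eq:colours}
\min\{d,|K|/(j-1)-\delta d\}
\end{equation}
connecting colours. If $m<\delta d$, then $|K|\geq(j-11\delta)d$ by \eqref{eq:m}. In that case all colours are connecting, and Lemma~\ref{lm:realise}(a) applies. So assume that $m\geq\delta d$. By Lemma~\ref{lm:realise}(b), it remains to find a tidy colouring of $S_0$ with at least $d-m$ connecting colours.

\step{Step 3: Counting connecting colours.}
If $|K|\geq40\delta d$, then \eqref{eq:m} shows that \eqref{eq:colours} is at least $d-m$, for both $j=2$ and $j=4$. So assume that $|K|<40\delta d$. Then $m\geq d-24\delta d$, and the number $L$ of links in $S_0$ satisfies
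\[L=|\mathcal L|-|K_0|+|K|\leq51\delta d.\]

If some vertex is $\beta_1$-split, then $\delta=\delta_2\ll\beta_1$. Lemma~\ref{lm:split}(i) now gives at least $\beta_1n/40\geq d-m$ connecting colours.

Otherwise, $W_0=\emptyset$ and the two sides partition $V(D)$. The smaller side has $x$ vertices, where $2\leq\kappa x\leq\kappa n\leq4d-2$, and it spans at most $\kappa x^2/4$ edges. Hence
\[|\mathcal L|\geq2dx-\frac{\kappa x^2}2=\frac{\kappa x(4d-\kappa x)}{2\kappa}\geq\frac{4d-2}\kappa>j(d-1).\]
The cycles of $\mathcal C$ contain the other $|\mathcal L|-L$ links, so $m\geq(|\mathcal L|-L)/j$. By Lemma~\ref{lm:few}, there is a tidy colouring in which the number of connecting colours is at least
\[L/j\geq|\mathcal L|/j-m>d-1-m.\]
This number is an integer, so it is at least $d-m$.
\end{proof}

\end{document}
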